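# Wave-function entropy as a test of integrability in the interacting boson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has shown that the wave-function entropy of the Interacting Boson Model (IBM-1) in its five dynamical-symmetry bases follows the degree of chaos. We prove an exact relation between these entropies and integrability, for large boson number $N$ and any fixed angular momentum. The classical hamiltonian has an additional polynomial integral only on the U(5)–SO(6) side of the Casten triangle and at the SU(3) vertex. At every other point, including those on the Alhassid–Whelan arc, all five entropies are at least $(\frac32-o(1))\ln N$. On the open U(5)–SO(6) side, three of them grow as $\ln N$ and two as $2\ln N$. The entropy-ratio product of Cejnar and Jolie is therefore $O(N^{-3})$ at the integrable points and at least $N^{-5/2-o(1)}$ at all others.

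## I. INTRODUCTION

A dynamical symmetry supplies a quantum system with commuting integrals of motion and with a basis that diagonalizes them. When the symmetry is broken, the eigenstates spread over this basis. It is natural to ask whether the amount of spreading decides if the system is still integrable.

Cejnar and Jolie [1] studied this question in the IBM-1 [2]. They computed the Shannon entropy of the eigenstates in five dynamical-symmetry bases and combined the results into a product $R$. At boson numbers around 20, $R$ was small where Alhassid and Whelan [3] had found regular motion. This happens on the U(5)–SO(6) side of the Casten triangle, where SO(5) is conserved [4], and on a semiregular arc inside the triangle. The product was put forward as an ansatz. Reference [1] also asked whether the model has integrals unrelated to its dynamical symmetries.

Later work described the arc through classical dynamics [5], an approximate SU(3) symmetry [6], and spectral statistics with hundreds of bosons [7]. Entropy maps of the triangle appear in Ref. [8], and the scaling of related localization measures has been computed for Bose–Hubbard systems [9]. To our knowledge, the link between entropy and integrability in the IBM-1 has remained numerical, and the integrable points of the triangle have not been rigorously classified.

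In this paper we prove that the decay of $R$ with $N$ distinguishes the integrable points from all the others. The main idea is to treat the Casimir eigenvalues of a chain as position coordinates. The eigenfunction estimates of Sogge [10], in the general form due to Koch, Tataru and Zworski [11], then limit how strongly an eigenstate can concentrate. The classification of integrable points comes from a separate algebraic argument.

Section II describes the model and finds its integrable points. Section III derives general entropy bounds, and Sect. IV applies them to the triangle. Section V discusses the scope of the results.

## II. MODEL

### A. Dynamical group and Casten triangle

We use the hamiltonian of Refs. [1,3],

$$
\hat H=\eta\,\hat n_d-\frac{1-\eta}{N}\,\hat Q_\chi\cdot\hat Q_\chi ,\qquad
\hat Q_\chi=[d^\dagger s+s^\dagger\tilde d]^{(2)}+\chi[d^\dagger\times\tilde d]^{(2)} . \tag{1}
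$$

Here $0\le\eta\le1$, and $\kappa=-2\chi/\sqrt7$ lies in $[0,1]$. The U(5) vertex is $\eta=1$. The SO(6) and SU(3) vertices are $(\eta,\kappa)=(0,0)$ and $(0,1)$. The chain SU(3)\* arises from SU(3) by $s\to-s$, and SO(6)\* arises from SO(6) by $d\to id$.

Fix an angular momentum $L\ne1$ and its projection; there are no states with $L=1$. The $N$-boson space contains once each U(3) representation $[2N_1,2N_2,2N_3]$ with $N_1\ge N_2\ge N_3\ge0$ and $\sum N_j=N$. By Elliott's rule [2], each contains $L$ at most

$$m=\tfrac14[2L+1+3(-1)^L]$$

times. It contains $L$ exactly $m$ times if $2(N_1-N_2)$ and $2(N_2-N_3)$ are both at least $L$. The number of states is thus

$$n=mN^2/12+O(N). \tag{2}$$

### B. Classical limit at fixed angular momentum

Put $\hbar=1/N$. Collect the six annihilation operators, multiplied by $\sqrt\hbar$, into a symmetric $3\times3$ matrix $Z=s\mathbb 1/\sqrt3+D$, with $D$ traceless. Then $Z=(X+\hbar\partial_X)/\sqrt2$ acts on functions of a real symmetric matrix $X$, and rotations act on $X$ by conjugation.

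A multiplet with angular momentum $L$ is a rotation-covariant function of $X$. It is determined by its values at $X=\mathrm{diag}(x_1,x_2,x_3)$ in the chamber $x_1>x_2>x_3$. Invariance under rotations by $\pi$ about the axes leaves $m$ components there. After absorbing the Jacobian, states are therefore square-integrable $m$-component functions on the chamber.

An off-diagonal derivative acts on these functions as $(x_j-x_k)^{-1}$ times a fixed angular-momentum matrix, so its product with $\hbar$ is of lower order. Hence every rotationally invariant polynomial in $Z,Z^\dagger$ becomes a semiclassical differential operator with smooth coefficients in the chamber and with a *scalar* principal symbol. That symbol is obtained by setting $Z=\mathrm{diag}(z_1,z_2,z_3)$, where $z=(x+ip)/\sqrt2$. It is symmetric in the $z_j$ and independent of $L$.

With $\omega=e^{2\pi i/3}$, write

$$
z_j=\frac{s+a\omega^j+b\omega^{-j}}{\sqrt3},\quad I_j=|z_j|^2,\quad \nu=\sum_j I_j,\quad \xi=|a|^2+|b|^2,\quad l=|a|^2-|b|^2 .
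$$

The physical phase space is $\nu=1$, modulo an overall phase and permutations.

The quadrupole matrix is $\bar sD+s\bar D+\sqrt3\kappa(\bar DD)_0$, where the subscript denotes the traceless part. The factor $\sqrt3\kappa$ follows from $\langle2020|20\rangle=-\sqrt{2/7}$. The diagonal entries are $(q\omega^j+\bar q\omega^{-j})/\sqrt3$, and the symbol of $\hat H/N$ is

$$
h=\eta\xi-2(1-\eta)\,q\bar q,\qquad q=\bar sa+\kappa\bar ab+\bar bs. \tag{3}
$$

With $\sigma_\pm=2|s|^2\xi+l^2\pm4\,\mathrm{Re}(\bar s^2ab)$, this reads

$$
h=\eta\xi-(1-\eta)\Big[\sigma_+-l^2+\tfrac{\kappa^2}{2}(\xi^2-l^2)+4\kappa\,\mathrm{Re}(\bar sa^2\bar b+sa\bar b^2)\Big]. \tag{4}
$$

For $\kappa=1$ the quadrupole entries equal $\sqrt3(I_j-\nu/3)$. This gives two further forms on $\nu=1$:

$$
h=\eta\Big(1-\tfrac13\big|\textstyle\sum z_j\big|^2\Big)-(1-\eta)\Big(3\textstyle\sum I_j^2-1\Big)\qquad(\kappa=1), \tag{5}
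$$

$$
h=\eta\xi-2(1-\eta)(1-\kappa)^2|ab|^2\qquad(I_1=I_2=I_3=\tfrac13,\ \text{any }\kappa). \tag{6}
$$

### C. Dynamical symmetries and integrability

Each chain provides two commuting scaled Casimir operators $\hat C_1,\hat C_2$, with the following symbols.

| Chain | $c_1$ | $c_2$ |
|---|---|---|
| U(5) | $\xi$ | $l^2$ |
| SO(6) | $\sigma_+$ | $l^2$ |
| SO(6)\* | $\sigma_-$ | $l^2$ |
| SU(3) | $\sum I_j^2$ | $\sum I_j^3$ |

Here $l^2$ is the symbol of the SO(5) Casimir operator, whose label is the seniority. Using SU(3)\* is equivalent to using SU(3) with $\kappa$ replaced by $-\kappa$. For each chain, $d\nu,dc_1,dc_2$ are independent almost everywhere on $\nu=1$.

A *polynomial integral* is a polynomial in the generators $\bar z_jz_k$ that Poisson commutes with $h$ on $\nu=1$. This covers the classical limit of any conserved scalar operator that is a polynomial of fixed degree in the U(6) generators. We call $h$ *integrable* if it has a polynomial integral functionally independent of $h$.

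**Proposition 1.** *The hamiltonian $h$ is integrable if $\kappa=0$, if $\eta=1$, or if $(\eta,\kappa)=(0,1)$. At every other point of the triangle, each polynomial integral is a polynomial in $h$.*

*Proof.* In the listed cases $l^2$ or $\sum I_j^3$ is the additional integral.

For the other cases, treat $w=\bar z$ as an independent complex vector and drop the constant factor in the bracket. Polynomial identities on the sphere extend to the quadric $\nu=w^Tz=1$. We use the standard device of passing to leading homogeneous parts [12].

*Case $0<\kappa<1$, $\eta<1$.* We claim that a homogeneous polynomial $F$ in the generators with $\{q\bar q,F\}\equiv0\pmod\nu$ is, modulo $\nu$, a constant times a power of $q\bar q$.

This claim suffices. The top-degree part of an integral satisfies its hypothesis, because the top part of $h$ is a nonzero multiple of $q\bar q$. Subtracting a multiple of a power of $h$ then lowers the degree on $\nu=1$, and we can repeat.

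In the basis $(s,a,b)$ we have $q=w^TMz$ and $\bar q=w^TM^Tz$, with

$$
M=\begin{pmatrix}0&1&0\\0&0&\kappa\\1&0&0\end{pmatrix},\qquad M^3=\kappa\mathbb 1 .
$$

Let $V=\{\nu=\bar q=0\}$ and $V'=\{\nu=q=0\}$ in $\mathbb C^6$. Diagonalize $M^T$, use dual coordinates $z'_j,w'_j$, and put $t_j=z'_jw'_j$. Then $\nu=\sum t_j$ and $\bar q=\kappa^{1/3}\sum\omega^jt_j$. On $V$, each $t_j$ is therefore a fixed nonzero multiple of

$$
U=w^T(M^T)^2z=\kappa q+(1-\kappa^2)\bar ab .
$$

The part $U\ne0$ of $V$ is irreducible of dimension four, and $d\nu,d\bar q$ are independent on it. The remaining part has dimension three, too small to be a component. Thus $V$ is an irreducible, generically reduced complete intersection, and the ideal $(\nu,\bar q)$ is prime. Moreover $q\not\equiv0$ on $V$, as the point $z=(0,1,0)$, $w=(1,0,0)$ shows.

On $V$ we have $0=\{q\bar q,F\}=q\{\bar q,F\}$. So $F|_V$ is invariant under the linear flow of $\bar q$. A monomial has a weight $k\in\mathbb Z^3$, the difference of its exponents in $z'$ and $w'$, with $\sum k_j=0$. It is invariant only if $\sum k_j\omega^j=0$, which forces $k=0$. Hence $F|_V$ is a polynomial in the $t_j$. If $F$ has degree $d\ge1$, this means $F=cU^d$ on $V$.

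Exchanging $z$ and $w$ gives in the same way

$$
F=c'U'^d\ \text{ on }V',\qquad U'=\kappa\bar q+(1-\kappa^2)a\bar b .
$$

Now consider the point

$$
(s,a,b)=(-\kappa^{1/3},0,1),\qquad(\bar s,\bar a,\bar b)=(\kappa^{1/3},1,\kappa^{2/3}).
$$

It lies in $V\cap V'$ and has $U=1-\kappa^2\ne0$ and $U'=0$. Therefore $c=0$. The point with $z$ and $w$ exchanged gives $c'=0$.

So $F$ vanishes on $V$ and on $V'$. By primality, $F\equiv q\bar q\,G\pmod\nu$ with $G$ of lower degree. Since $\nu$ is irreducible, $G$ also commutes with $q\bar q$ modulo $\nu$. Induction proves the claim.

*Case $\kappa=1$, $0<\eta<1$.* By Eq. (5), $h$ is affinely equivalent to the Bose–Hubbard trimer $\frac12\sum I_j^2+J(\sum z_j)(\sum w_j)$ with $J>0$. Its leading part will be an exponential system of the kind treated by Kozlov and Treshchev [13]. We include a direct argument for completeness.

Put $Y_j=Jz_jw_3$ for $j=1,2$. Then $\{Y_j,I_k\}=\delta_{jk}Y_j$ and $I_3=1-I_1-I_2$. Every generator is a polynomial in $I_1,I_2,Y_1^{\pm1},Y_2^{\pm1}$. Give the $I_j$ weight one and the $Y_j$ weight two. The leading part of the hamiltonian is

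$$
g=g_0+Y_2,\qquad g_0=I_1^2+I_1I_2+I_2^2+Y_1 .
$$

It suffices to show that a Laurent polynomial $F$ commuting with $g$ is a polynomial in $g$. Subtracting powers of $h$ then lowers the weight of an integral. The process terminates because a nonzero integral has nonnegative weight.

Along the flow of $g_0$, $I_2$ is constant. With $P=I_1+I_2/2$, an open set of trajectories is

$$
P=-k\tanh kt,\qquad Y_1=k^2\,\mathrm{sech}^2kt,\qquad Y_2=Ce^{3I_2t/2}\,\mathrm{sech}\,kt .
$$

Write $F=\sum_{r\ge r_0}F_rY_2^r$ with $F_{r_0}\ne0$. The lowest term commutes with $g_0$. Along a trajectory it equals $e^{3r_0I_2t/2}$ times a rational function of $e^{kt}$. Taking $I_2/k$ irrational shows that $r_0=0$.

In the variables $(P,g_0,I_2)$, the conserved function $F_0$ is independent of $P$. Its only possible denominator is a power of $Y_1=g_0-P^2-\frac34I_2^2$. Thus $F_0=\Phi(g_0,I_2)$ for a polynomial $\Phi$. The next order in $Y_2$ gives

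$$
\frac{d}{dt}\Big[\Big(F_1-\frac{\partial\Phi}{\partial g_0}\Big)Y_2\Big]=\frac{\partial\Phi}{\partial I_2}\,Y_2 .
$$

The left side is the derivative of a meromorphic function of $t$, so it has no residues. But $Y_2$ has a simple pole at $t=i\pi/2k$. Hence $\partial\Phi/\partial I_2=0$. Now $F-\Phi(g)$ commutes with $g$ and contains only positive powers of $Y_2$, so it vanishes. ∎

## III. WAVE-FUNCTION ENTROPY

### A. Definition and reference bases

A reference basis $\mathcal B=\{|i\rangle\}$ is any orthonormal basis that diagonalizes the Casimir operators of one chain. Missing labels may be resolved arbitrarily. For an orthonormal eigenbasis $\{|\alpha\rangle\}$ of $\hat H$, Ref. [1] defines

$$
W_\alpha^{\mathcal B}=-\sum_i|\langle i|\alpha\rangle|^2\ln|\langle i|\alpha\rangle|^2,\qquad W^{\mathcal B}=\frac1n\sum_\alpha W^{\mathcal B}_\alpha ,
$$

$$
r^{\mathcal B}=\frac{\exp W^{\mathcal B}-1}{\exp\langle W\rangle_{\rm GOE}-1},\qquad R=\prod_{\mathcal B}r^{\mathcal B}. \tag{7}
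$$

The product runs over the five chains, and we omit its arbitrary normalization. The random-matrix value is $\exp\langle W\rangle_{\rm GOE}\simeq0.482\,n$ [1]. The denominator in Eq. (7) is therefore of order $N^2$.

At a vertex we take the corresponding reference basis as the eigenbasis, so $R=0$. On the side $\kappa=0$ we take eigenstates of good seniority. Elsewhere, degeneracies of $\hat H$ may be resolved in any way.

### B. Average over eigenstates

We use the standard semiclassical calculus [14], writing $\mathrm{Op}(\tau)$ for the quantization of a symbol $\tau$. Let $\Sigma$ be the part of the sphere $\nu=1$ lying over the chamber, and let $\mu$ be its normalized surface measure.

**Lemma 2.** *For every smooth $\tau$ with compact support in the phase space of the chamber,*

$$
\frac1n\sum_\alpha\langle\alpha|\mathrm{Op}(\tau)|\alpha\rangle\longrightarrow\int_\Sigma\tau\,d\mu .
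$$

*Proof.* In the unreduced space, let $\rho_N$ be the normalized projector on all states with given $N$ and $L$. Take any subsequential limit of its Wigner distributions. Since $N$ is sharp, the limit is a probability measure on $\mathrm{tr}\,\bar ZZ=1$, and all moments converge.

Since $\hbar^2L(L+1)\to0$, the limit is supported where $\mathrm{Re}\,Z$ and $\mathrm{Im}\,Z$ commute. It is therefore the rotational average of a permutation-invariant measure on diagonal matrices.

The scaled U(3) Casimir operators have symbols $\sum I_j^k$ and eigenvalues $\sum(N_j/N)^k+O(1/N)$, for $k=1,2,3$. By the counting behind Eq. (2), the $I_j$ are uniformly distributed on their simplex.

These operators commute with $\rho_N$, so the measure is invariant under their flows. Where the $I_j$ are distinct, the three flows generate all rotations of the three phases. Uniform $I_j$ and uniform phases give the surface measure of the sphere.

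The chamber walls have measure zero. Away from them, passing to $x$ and the Euler angles is a smooth change of coordinates, which preserves semiclassical measures. ∎

### C. Components of an eigenstate

Fix a chain and put $\partial_k=\{c_k,\cdot\}$ for $k=1,2$. These vector fields commute. Consider a point $\zeta\in\Sigma$ where $d\nu,dc_1,dc_2$ are independent, and the following conditions at $\zeta$:

**(a)** $(\partial_1h,\partial_2h)\ne(0,0)$.

**(b)** $K=(\partial_2h)^2\partial_1^2h-2\,\partial_1h\,\partial_2h\,\partial_1\partial_2h+(\partial_1h)^2\partial_2^2h\ne0$.

**(c)** $\kappa=0$ and $\Delta=\partial_1h\,\partial_2(l^2)-\partial_2h\,\partial_1(l^2)\ne0$.

Condition (b) says that the level curve of $h$ on the torus of fixed $c_1,c_2$ has nonzero curvature.

We need two estimates from Ref. [11], Sects. 3 and 5. Let $p(y,\theta)$ be a real symbol on $T^*\mathbb R^2$ and let $\tau'$ be a compactly supported cutoff. If $\partial_\theta p\ne0$ wherever $p=0$ on the support of $\tau'$, then

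$$
\|\mathrm{Op}(\tau')u\|_\infty\le C\hbar^{-1/2}\big(\|u\|_2+\hbar^{-1}\|\mathrm{Op}(p)u\|_2\big). \tag{8}
$$

If the curves $\{\theta:p(y,\theta)=0\}$ also have nonzero curvature there, then

$$
\|\mathrm{Op}(\tau')u\|_6\le C\hbar^{-1/6}\big(\|u\|_2+\hbar^{-1}\|\mathrm{Op}(p)u\|_2\big). \tag{9}
$$

The proofs use energy estimates and stationary phase, so the constants are uniform over compact smooth families of such symbols.

**Lemma 3.** *Let $A=\mathrm{Op}(\tau)$, with $\tau$ supported in a sufficiently small neighbourhood of $\zeta$, and put $t_i=\langle i|A|\alpha\rangle$. Uniformly in $N$ and $\alpha$,*

$$
\text{(a)}\ \ \|t\|_\infty\le CN^{-1/2},\qquad
\text{(b)}\ \ \|t\|_6\le CN^{-1/2},\qquad
\text{(c)}\ \ \|t\|_\infty\le CN^{-1}
$$

*under the respective conditions.*

*Proof.* Complete $y_0=\nu$, $y_1=c_1$, $y_2=c_2$ to canonical coordinates $(y,\theta)$ near $\zeta$. Then $\partial_k=\pm\partial/\partial\theta_k$, and $h$ is independent of $\theta_0$. Quantize this transformation by a Fourier integral operator $T$ that is microlocally unitary near $\zeta$ ([14], Ch. 11). It acts on each of the $m$ components separately.

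Let $B$ be a slightly larger cutoff, equal to one near the support of $\tau$, and put

$$u=TA|\alpha\rangle,\qquad v_i=TB|i\rangle .$$

Then $t_i=\langle v_i,u\rangle$, up to an error of square-sum norm $O(\hbar^\infty)$. We omit such errors. Write $y'=(y_1,y_2)$, and let $\|\cdot\|_{2,p}$ denote the $p$-norm in $y'$ followed by the 2-norm in $y_0$.

*From functions to components.* Let $\lambda_k$ be the eigenvalue of $\hat C_k$ on $|i\rangle$. For every operator $B$ microlocalized near $\zeta$, Egorov's theorem gives

$$
(y_k-\lambda_k)TB=TB(\hat C_k-\lambda_k)+\hbar TB' ,
$$

where $B'$ is of the same kind, possibly matrix valued, and independent of $\lambda_k$. Applying this twice gives $\|(y_k-\lambda_k)^2v_i\|_2\le C\hbar^2$.

The weight $\varpi=1+\hbar^{-2}|y'-\lambda|^2$ thus satisfies $\|\varpi v_i\|_2\le C$ and $\int\varpi^{-2}dy'=\pi\hbar^2$. By Cauchy–Schwarz, $\|v_i\|_{2,1}\le C\hbar$.

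Consequently the linear map $u\mapsto(\langle v_i,u\rangle)_i$ obeys $\|t\|_\infty\le C\hbar\|u\|_{2,\infty}$. Bessel's inequality gives $\|t\|_2\le C\|u\|_{2,2}$. Mixed-norm Riesz–Thorin interpolation [15] yields

$$
\|t\|_p\le C\hbar^{1-2/p}\|u\|_{2,p},\qquad 2\le p\le\infty. \tag{10}
$$

*Cases (a) and (b).* Let $E$ be the eigenvalue of $\hat H/N$; it lies in a bounded interval. The commutator with $A$ and all matrix-valued terms are $O(\hbar)$. Hence

$$\|(\mathrm{Op}(h)-E)u\|_2\le C\hbar .$$

In this equation $y_0$ is only a parameter. Apply Eq. (8) or (9) for each $y_0$, then square and integrate over $y_0$. This gives $\|u\|_{2,\infty}\le C\hbar^{-1/2}$ in case (a) and $\|u\|_{2,6}\le C\hbar^{-1/6}$ in case (b). Equation (10) gives the assertions.

*Case (c).* This is the usual WKB bound away from caustics. Let $f$ be the eigenvalue of the scaled SO(5) Casimir operator on $|\alpha\rangle$. If $(E,f)$ is not close to the value of $(h,l^2)$ at $\zeta$, ellipticity gives $u=O(\hbar^\infty)$.

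Otherwise, since $\Delta\ne0$ and $\{h,l^2\}=0$, the equations $h=E$, $l^2=f$ have a solution $\theta_k=\partial S/\partial y_k$, $k=1,2$. Here $S(y;E,f)$ is smooth. The symbols of

$$G_k=-i\hbar\,\partial/\partial y_k-\partial S/\partial y_k$$

are smooth combinations of $h-E$ and $l^2-f$. Thus $G_kTB|\alpha\rangle=\hbar TB'|\alpha\rangle$ for every $B$ as above. It follows that $G_ku=O(\hbar)$ and $G_jG_ku=O(\hbar^2)$.

So $e^{-iS/\hbar}u$ and its first two $y'$-derivatives are bounded in the 2-norm. Sobolev's inequality in two dimensions gives $\|u\|_{2,\infty}\le C$, and Eq. (10) finishes the proof. ∎

### D. Lower bounds on the entropy

Averaging over eigenstates lets us discard the places where the conditions fail. Sogge and Zelditch [16] use a local Weyl law for a similar purpose.

**Proposition 4.** *If (a), (b) or (c) holds at some point of $\nu=1$, then*

$$W^{\mathcal B}\ge(D-o(1))\ln N,\qquad D=1,\ \tfrac32,\ 2\ \text{ respectively}.$$

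*The same bound holds for $W_\alpha^{\mathcal B}$, except for $o(n)$ eigenstates.*

*Proof.* Each condition is the nonvanishing of a polynomial expression. If it holds somewhere on the sphere, it holds on an open subset of $\Sigma$ of full measure.

Given $\delta>0$, choose a finite sum $\tau$ of symbols allowed by Lemma 3 such that $\int(1-\tau)^2d\mu<\delta$. The bounds of Lemma 3 hold for $A=\mathrm{Op}(\tau)$, with a constant depending on $\delta$. Lemma 2 gives

$$
\limsup_{N\to\infty}\frac1n\sum_\alpha\|(1-A)|\alpha\rangle\|^2\le\delta .
$$

For $0<\epsilon<1$, let $S_\alpha$ be the set of $i$ with $|\langle i|\alpha\rangle|^2>N^{-D+\epsilon}$. It has at most $N^{D-\epsilon}$ elements. Its total probability satisfies

$$
\pi_\alpha=\sum_{i\in S_\alpha}|\langle i|\alpha\rangle|^2\le2\|(1-A)|\alpha\rangle\|^2+2\sum_{i\in S_\alpha}|t_i|^2 .
$$

In cases (a) and (c), the last sum is at most $CN^{-\epsilon}$. In case (b), Hölder's inequality bounds it by $|S_\alpha|^{2/3}\|t\|_6^2\le CN^{-2\epsilon/3}$.

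Since $\delta$ is arbitrary, the average of $\pi_\alpha$ tends to zero. The components outside $S_\alpha$ alone give

$$W_\alpha^{\mathcal B}\ge(1-\pi_\alpha)(D-\epsilon)\ln N .$$

Both assertions follow, the second by Markov's inequality. ∎

## IV. RESULTS

### A. Entropy-ratio product

**Theorem.** *Fix $L\ne1$ and a point of the Casten triangle, and let $N\to\infty$.*

*(i) If $h$ is not integrable, then for all five reference bases*

$$
W^{\mathcal B}\ge\big(\tfrac32-o(1)\big)\ln N,\qquad\text{and hence}\qquad R\ge N^{-5/2-o(1)} .
$$

*(ii) If $\kappa=0$ and $0<\eta<1$, then*

$$
\frac{W^{\mathcal B}}{\ln N}\longrightarrow
\begin{cases}1,&\mathcal B=\mathrm{U(5)},\ \mathrm{SO(6)},\ \mathrm{SO(6)}^*,\\ 2,&\mathcal B=\mathrm{SU(3)},\ \mathrm{SU(3)}^*,\end{cases}
$$

*and $N^{-3-o(1)}\le R\le CN^{-3}$.*

*Consequently, for any $\frac52<\gamma<3$,*

$$
N^\gamma R\longrightarrow\begin{cases}0&\text{if }h\text{ is integrable},\\ \infty&\text{otherwise}.\end{cases} \tag{11}
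$$

By Proposition 1, the only points not covered by (i) and (ii) are the vertices, where $R=0$. The bounds on $R$ follow from those on $W^{\mathcal B}$ through Eq. (7). It remains to prove the entropy statements.

The function $l$ generates the rotation $a\to e^{i\varphi}a$, $b\to e^{-i\varphi}b$. Let $h_0$ be the average of $h$ over this rotation, which is Eq. (4) without its last term. Using $\sigma_++\sigma_-=4\xi(1-\xi)+2l^2$ on $\nu=1$, we find

$$
\begin{aligned}
\{\xi,h_0\}&=-(1-\eta)\{\xi,\sigma_+\},\\
\{\sigma_+,h_0\}&=[\eta-(1-\eta)\kappa^2\xi]\,\{\sigma_+,\xi\},\\
\{\sigma_-,h_0\}&=[\eta-(1-\eta)(4-8\xi+\kappa^2\xi)]\,\{\sigma_-,\xi\}.
\end{aligned} \tag{12}
$$

The brackets $\{\sigma_\pm,\xi\}$ are nonzero multiples of $\mathrm{Im}(\bar s^2ab)$. Hence, away from the U(5) and SO(6) vertices, none of the three expressions vanishes identically.

### B. U(5)–SO(6) transition

Let $\kappa=0$ and $0<\eta<1$, so that $h=h_0$.

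For the U(5), SO(6) and SO(6)\* bases, Eq. (12) gives condition (a), and hence the lower bound with $D=1$. For the upper bound, an eigenstate contains only basis states of its own seniority. The remaining Casimir label takes at most $N/2+1$ values. An SO(5) representation contains $L$ at most $L+1$ times [2]. Therefore

$$\exp W^{\mathcal B}\le(L+1)(N/2+1),$$

and $r^{\mathcal B}\le C/N$.

For SU(3) we verify condition (c). Where the $I_j$ are distinct and positive, $\partial_1$ and $\partial_2$ span the derivatives along the relative phases. If $\Delta\equiv0$, then $h$ and $l^2$ are functionally dependent on these tori. By continuity they are also dependent on the torus $I_j=\frac13$.

On that torus put $z_j=e^{i\varphi_j}/\sqrt3$ with $\sum\varphi_j=0$. Equation (6) and the identity $l=\frac2{\sqrt3}\sum_j\mathrm{Im}(\bar z_jz_{j+1})$ give

$$
h=\frac\eta3\sum\varphi_j^2+O(\varphi^4),\qquad
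l=-\frac{(\varphi_2-\varphi_1)(\varphi_3-\varphi_2)(\varphi_1-\varphi_3)}{3\sqrt3}+O(\varphi^5).
$$

The leading terms are functionally independent, so $\Delta\not\equiv0$. Proposition 4 gives $D=2$, which matches the upper bound $W^{\mathcal B}\le\ln n$. Since $\kappa=0$, the same argument covers SU(3)\*. This proves (ii).

### C. U(5)–SU(3)–SO(6) transitions

Now let $\kappa>0$, $\eta<1$ and $(\eta,\kappa)\ne(0,1)$. We must show that $K\not\equiv0$ for each chain.

The regular connected level sets of $(c_1,c_2)$, taken modulo the overall phase, are flat two-tori. On each of them, $\partial_1$ and $\partial_2$ are constant vector fields.

Suppose that $K\equiv0$ on such a torus. Then the regular level curves of $h$ are closed straight lines. Neighbouring ones are disjoint and hence parallel. The derivative of $h$ along them vanishes on an open strip, and by analyticity on the whole torus. Thus

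$$
\beta_1\partial_1h+\beta_2\partial_2h=0 \tag{13}
$$

on the torus, for constants $(\beta_1,\beta_2)\ne(0,0)$. This also holds trivially if $h$ is constant there.

*The U(5), SO(6) and SO(6)\* bases.* By Eq. (12), $\{c_1,h_0\}\not\equiv0$. The last term of Eq. (4) gives $\{l^2,h\}\not\equiv0$. Choose a regular torus on which neither bracket vanishes identically.

The rotation generated by $l$ preserves this torus. Averaging Eq. (13) over it gives $\beta_1\{c_1,h_0\}=0$, so $\beta_1=0$. Equation (13) then forces $\beta_2=0$, a contradiction.

*The SU(3) basis.* Expand $h$ in the phases of the $z_j$. The Fourier indices lie in the plane $\sum k_j=0$. The coefficients are analytic in the open simplex of the $I_j$. On a generic torus, all coefficients that are not identically zero are therefore nonzero.

If $K\equiv0$, Eq. (13) places the corresponding indices on one line through the origin. This set of indices is invariant under cyclic permutations, which rotate the plane by $120^\circ$. It can therefore contain only the origin, so $h$ is independent of the phases.

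In particular, the function (6) would be constant. Its values at $(s,a,b)=(1,0,0)$ and $(0,1,0)$ are $0$ and $\eta$, so $\eta=0$. At $z=(1,1,-1)/\sqrt3$ we have $ab\ne0$, so $\kappa=1$. This is the excluded vertex.

*The SU(3)\* basis.* The same argument with $\kappa\to-\kappa$ would require $\kappa=-1$, which is outside the triangle.

Condition (b) thus holds for all five chains, and Proposition 4 proves (i). ∎

## V. CONCLUDING REMARKS

We have shown that the entropy-ratio product decides integrability at every point of the Casten triangle, through Eq. (11). The result holds for every fixed angular momentum and every resolution of the missing labels.

Several questions raised in Ref. [1] are answered in this limit.

*(i)* There is no hidden polynomial integral. In particular, the semiregular arc is not integrable inside the triangle. Its product $R$ exceeds that on the U(5)–SO(6) side by a factor of at least $N^{1/2-o(1)}$. This is compatible with the approximate symmetry of Ref. [6].

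*(ii)* The smallest of the five ratios serves as well as their product. It is $O(1/N)$ at integrable points and at least $N^{-1/2-o(1)}$ elsewhere.

*(iii)* Maximal growth of a single entropy does not signal chaos. The SU(3) entropy has the random-matrix exponent 2 along the integrable U(5)–SO(6) side.

The results also have limits. They are asymptotic at fixed parameters and fixed $L$, and do not cover $L$ proportional to $N$. Integrability refers to polynomial integrals of the corresponding classical system, which has zero angular momentum. We do not estimate the chaotic fraction of phase space or the depth of the minimum of $R$ along the arc.

Finally, at nonintegrable points we have only placed the entropy exponent between $\frac32$ and 2. Random-matrix theory suggests the value 2, but we have not proved it. The estimate (9) is saturated by entire eigenbases on the sphere [17], so a further gain will probably require information about the dynamics at long times.

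## References

[1] P. Cejnar and J. Jolie, Phys. Rev. E **58**, 387 (1998), arXiv:chao-dyn/9802024; Phys. Lett. B **420**, 241 (1998).

[2] F. Iachello and A. Arima, *The Interacting Boson Model* (Cambridge University Press, 1987).

[3] Y. Alhassid and N. Whelan, Phys. Rev. Lett. **67**, 816 (1991); N. Whelan and Y. Alhassid, Nucl. Phys. A **556**, 42 (1993).

[4] A. Leviatan, A. Novoselsky and I. Talmi, Phys. Lett. B **172**, 144 (1986).

[5] M. Macek *et al.*, Phys. Rev. C **75**, 064318 (2007).

[6] D. Bonatsos, E. A. McCutchan and R. F. Casten, arXiv:0912.4786; D. Bonatsos, S. Karampagia and R. F. Casten, arXiv:1104.2104.

[7] S. Karampagia, D. Bonatsos and R. F. Casten, arXiv:1505.02730.

[8] *Partial and quasi dynamical symmetries in nuclei*, arXiv:1401.4881.

[9] L. Pausch, E. G. Carnio, A. Rodríguez and A. Buchleitner, arXiv:2009.05295; K. Wittmann W., E. R. Castro, A. Foerster and L. F. Santos, arXiv:2111.13714.

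[10] C. D. Sogge, J. Funct. Anal. **77**, 123 (1988).

[11] H. Koch, D. Tataru and M. Zworski, Ann. Henri Poincaré **8**, 885 (2007), arXiv:math-ph/0603080.

[12] H. Yoshida, Celest. Mech. **31**, 363 (1983).

[13] V. V. Kozlov and D. V. Treshchev, Math. USSR-Izv. **34**, 555 (1990).

[14] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, 2012).

[15] A. Benedek and R. Panzone, Duke Math. J. **28**, 301 (1961).

[16] C. D. Sogge and S. Zelditch, arXiv:1011.0215.

[17] X. Han, arXiv:1404.5016 and arXiv:2609.14023.
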